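\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathscr{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\ZC}{\Z(\C)}
\newcommand{\ZM}{\Z_\C(\M)}
\newcommand{\ZD}{\Z_\C(\D)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irrep}{\operatorname{Irrep}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
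\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tE}{\widetilde{E}}

\title{On the multiplicity formula for centers of bimodule categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Deshpande's multiplicity formula. For an
invertible bimodule category $\M$ over an indecomposable multifusion category
$\C$, this formula expresses the matrix of the forgetful functor $\ZM\to\M$
through twisted characters of Grothendieck rings. The main difficulty is to show
that these characters exist. We do so by comparing two sums of squares, without
using partial actions or counting the simple objects of $\ZM$. The formula is
then the decomposition of one element under central idempotents. No pivotal
structure is assumed.
\end{abstract}

\section{Introduction}\label{s:i}

The purpose of this note is to simplify the proof of the main theorem of
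\cite{De}. That theorem is modeled on the theory of character sheaves, where
Lusztig \cite{L1} decomposes induced complexes on a reductive group with the help
of characters of Hecke algebras. In Deshpande's abstract version one is given an
indecomposable multifusion category $\C$ and an invertible $\C$-bimodule category
$\M$. Restriction is the forgetful functor from the center $\ZM$ to $\M$, and
induction is its right adjoint. The bimodule category determines an
autoequivalence $\Phi$ of the Drinfeld center $\ZC$. By \cite[Thm.~2.16]{De}, the
multiplicities for the two functors are sums over the $\Phi$-stable irreducible
representations $E$ of the Grothendieck algebra $K(\C)$, each term being a product
of twisted characters divided by the formal codegree of $E$.

To define the twisted characters, one has to extend $E$ to a graded algebra with
$K(\C)$ in degree $0$ and $K(\M)$ in degree $1$. The delicate point is that the
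central idempotent of $E$ must not annihilate $K(\M)$. Invertibility of $\M$ does
not guarantee this: it fails for the sign character when $\C\oplus\M$ is an Ising
category. So $\Phi$-stability has to be used in an essential way.

In \cite{De} this is done by applying Dade's Clifford theory \cite{Da} to three
graded algebras and comparing the fixed points of the resulting partial actions.
The comparison uses a surjectivity theorem for the forgetful map, Brauer's
permutation lemma, and the equality between the number of simple objects of $\ZM$
and the number of $\Phi$-stable simple objects of $\ZC$, which comes from the
theory of Lagrangian algebras. The formula is then deduced from orthogonality and
completeness of the twisted characters. The later treatments of twisted
characters in \cite{A,De2,AD} are also based on partial actions.

The proof below needs none of these ingredients. If $e$ is the central idempotent
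of a $\Phi$-stable $E$, we show that
\begin{equation}\label{e:squares}
\sum_{M\in\O_\M}\big\|e[M]e\big\|^2=\sum_{C\in\O_\C}\big\|e[C]e\big\|^2,
\end{equation}
where the sums run over simple objects. The right side is positive, so
$eK(\M)e\neq0$. The rest is linear algebra.

Several ideas are borrowed. The induction formula behind \eqref{e:squares}
(Lemma~\ref{l:ind}) is a twisted form of \cite[Prop.~5.4]{ENO}. Its proof is
Shimizu's argument \cite[\S3]{Sh}, which we write out for multifusion categories.
Evaluating the untwisted induction formula in a representation and using
positivity goes back to \cite[Lem.~8.49]{ENO} and \cite[Thm.~2.13]{O}. Under
sphericity hypotheses, \cite[Rem.~2.19]{O} gives a related description of
Grothendieck groups of bimodule categories in terms of the center. Extending $E$
by means of an element $u$ with $u^N=e$ is taken from \cite[\S3.3]{De}. The
theorems themselves are Deshpande's. Our contribution is the route to them through
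\eqref{e:squares} and the direct computation in \S\ref{s:formula}.

\section{Preliminaries and main results}\label{s:prelim}

All categories are linear over an algebraically closed field $k$ of characteristic
zero. For a finite semisimple category $\mathscr A$, we write $\O_{\mathscr A}$
for its set of simple objects up to isomorphism and $K(\mathscr A)$ for its
Grothendieck group tensored with $\CC$. (Cyclotomic coefficients are discussed in
Remark~\ref{r:field}.) A functor and the linear map it induces share the same
symbol.

\subsection{Bimodule categories and their centers}\label{s:centers}

Fix an indecomposable multifusion category $\C$ and an invertible $\C$-bimodule
category $\M$. The center $\Z_\C(\mathscr N)$ of a $\C$-bimodule category
$\mathscr N$ is the category of bimodule functors $\C\to\mathscr N$. Its objects
can be viewed as objects $Y\in\mathscr N$ with coherent isomorphisms
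$C\otimes Y\cong Y\otimes C$ for $C\in\C$ (cf.\ \cite[\S2.2]{GNN}). Let
$\zeta:\ZC\to\C$ and $\zeta_\M:\ZM\to\M$ be the forgetful functors, with right
adjoints $\chi$ and $\chi_\M$. The numbers to be computed are
\[
m_{A,M}:=[M:\zeta_\M(A)]=[A:\chi_\M(M)],\qquad A\in\O_{\ZM},\ M\in\O_\M .
\]

Invertibility will be used in the following form (cf.\ \cite[\S4.1, \S5.1]{ENO2}).
The functor $X\mapsto(\cdot)\otimes X$ identifies $\C$ with the category of left
$\C$-module endofunctors of $\M$, and likewise with the sides exchanged. Hence
left and right multiplication both identify $\ZC$ with the category of bimodule
endofunctors of $\M$. The autoequivalence $\Phi$ of $\ZC$ is defined by comparing
the two:
\begin{equation}\label{e:Phi}
\zeta(\Phi Z)\otimes(\cdot)\;\cong\;(\cdot)\otimes\zeta(Z)
\quad\text{as bimodule endofunctors of $\M$, naturally in $Z\in\ZC$.}
\end{equation}
The opposite convention replaces $\Phi$ by $\Phi^{-1}$ and does not affect the
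theorems.

We also use a standard formal fact \cite[Lem.~2.10, 2.11]{DSS}: over a rigid
monoidal category, a right adjoint of a bimodule functor is a bimodule functor, in
such a way that the unit and counit are morphisms of bimodule functors.

\subsection{Graded Grothendieck algebras}\label{s:algebras}

The twisted characters are defined relative to a strongly $\ZN$-graded multifusion
category $\D=\bigoplus_a\C_a$ with $\C_0=\C$ and $\C_1=\M$ (see
\cite[\S2.5]{De}). We fix any such $\D$ and put
\[
R=K(\D)=\bigoplus_{a\in\ZN}R_a,\qquad R_a=K(\C_a).
\]
Duals are taken so that $\Hom(U\otimes X,V)=\Hom(U,V\otimes X^*)$. They induce a
conjugate-linear anti-involution $*$ of $R$ with $R_a^*=R_{-a}$. The functional
$\tau([X])=\dim\Hom(\mathbf 1,X)$ satisfies $\tau(xy)=\tau(yx)$, and the classes
of simple objects are orthonormal for $\langle x,y\rangle:=\tau(xy^*)$. Left
multiplications by $x$ and $x^*$ are adjoint, so $R_0$ is a finite-dimensional
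$C^*$-algebra. Thus
\[
R_0=\bigoplus_{E\in\Irrep(R_0)}e_ER_0,\qquad e_ER_0\cong\End(E),
\]
with central idempotents $e_E=e_E^*$.

Let $\ch_E$ be the character of $E$. The formal codegree $f_E$ is the scalar by
which $\alpha_E=\sum_{C\in\O_\C}\ch_E([C])[C]^*$ acts on $E$. It is positive, and
(cf.\ \cite{L2})
\begin{equation}\label{e:codeg}
\ch_E(x)=f_E\,\tau(xe_E)\qquad\text{for }x\in R_0 .
\end{equation}
Indeed, traces on a matrix algebra are proportional and $\tau(e_E)=\|e_E\|^2>0$,
so \eqref{e:codeg} holds with some constant $f>0$. Expanding $e_E$ in the
orthonormal basis $\{[C]^*\}$ then gives $\alpha_E=fe_E$, so $f=f_E$.

By the definition of the center, the image of the forgetful homomorphism
$K(\ZD)\to R$ commutes with $R_0$. In particular, Schur's lemma gives a character
$\rho_E$ of $K(\ZC)$ such that
\begin{equation}\label{e:rho}
\zeta(c)e_E=e_E\zeta(c)=\rho_E(c)e_E\qquad\text{for }c\in K(\ZC).
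\end{equation}
We call $E$ \emph{$\Phi$-stable} if $\rho_E\circ\Phi=\rho_E$, and write
$\Irrep(R_0)^\Phi$ for the set of such $E$.

\subsection{Main results}\label{s:main}

The first statement makes the terms of the formula meaningful.

\begin{thm}[{\cite[Thm.~2.11(i),(iii)]{De}}]\label{t:ext}
Let $E\in\Irrep(R_0)^\Phi$.\\
(i) The action of $R_0$ on $E$ has exactly $N$ extensions to $R$. They arise from
any one of them by multiplying the action of each $R_a$ by $\omega^a$, where
$\omega^N=1$.\\
(ii) On each extension $\tE$, the algebra $K(\ZD)$ acts by a character
$\rho_{\tE}$ extending $\rho_E$.
\end{thm}

Its proof occupies \S\ref{s:ext}.

\begin{defn}\label{d:tw}
For every $E\in\Irrep(R_0)^\Phi$ choose an extension $\tE$. The twisted character
$\tch_E$ is the restriction of the character of $\tE$ to $R_1=K(\M)$, and
$\trho_E$ is the restriction of $\rho_{\tE}$ to $K(\ZM)$.
\end{defn}

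\begin{thm}[{\cite[Thm.~2.16]{De}}]\label{t:main}
For any choice of the extensions, and all $A\in\O_{\ZM}$ and $M\in\O_\M$,
\[
m_{A,M}
=\sum_{E\in\Irrep(R_0)^\Phi}\frac{\overline{\trho_E([A])}\cdot\tch_E([M])}{f_E}
=\sum_{E\in\Irrep(R_0)^\Phi}\frac{\trho_E([A])\cdot\overline{\tch_E([M])}}{f_E}.
\]
\end{thm}

This is proved in \S\ref{s:formula}. The orthogonality relations, which are an
input in \cite{De}, come out as a by-product.

\begin{cor}[{\cite[Cor.~2.14]{De}}]\label{c:orth}
The $\tch_E$ form an orthogonal basis of the space of linear functionals on $R_1$
that vanish on all $cx-xc$ with $c\in R_0$, $x\in R_1$. Moreover
$\|\tch_E\|^2=f_E\dim E$.
\end{cor}

\begin{rk}\label{r:field}
In \cite{De} the coefficient field is $\Qab$. Any embedding $\Qab\subset\CC$
respects complex conjugation, and every irreducible complex representation of the
Grothendieck ring of a multifusion category is defined over $\Qab$
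\cite[Cor.~8.53]{ENO}. This applies to $\C$ and $\D$, hence to every $E$ and
$\tE$. So the statements above are equivalent to their versions over $\Qab$.
\end{rk}

\section{Extension of stable representations}\label{s:ext}

\subsection{Induction followed by twisted restriction}

The following lemma is the only step that takes place at the level of categories.

\begin{lem}\label{l:ind}
For $x\in R_0$ we have
\[
\zeta\Phi\chi(x)=\sum_{M\in\O_\M}[M]\,x\,[M]^*
\qquad\text{and}\qquad
\zeta\chi(x)=\sum_{C\in\O_\C}[C]\,x\,[C]^* .
\]
\end{lem}

\begin{proof}
Let $\E$ be the category of $k$-linear endofunctors of $\M$. It is a
$\C$-bimodule category via $(C\cdot F\cdot C')(M)=C\otimes F(C'\otimes M)$. The
bimodule functor $L:\C\to\E$, $Y\mapsto Y\otimes(\cdot)$, has the right adjoint
\[
T(F)=\bigoplus_{M\in\O_\M}F(M)\otimes M^*,
\]
since by semisimplicity
$\Hom_\E(L(Y),F)=\bigoplus_M\Hom(Y\otimes M,F(M))=\Hom(Y,T(F))$.
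As recalled in \S\ref{s:centers}, this is an adjunction of bimodule functors.
Composing bimodule functors out of $\C$ with $L$ and $T$ therefore gives an
adjoint pair
\[
L':\ZC\rightleftarrows\Z_\C(\E):T',
\]
which acts by $L$ and $T$ on underlying objects.

An object of $\Z_\C(\E)$ is a functor $F$ with coherent isomorphisms
$C\otimes F(M)\cong F(C\otimes M)$, that is, a left module endofunctor of $\M$.
So $X\mapsto(\cdot)\otimes X$ identifies $\C$ with $\Z_\C(\E)$. By \eqref{e:Phi},
this identification turns $L'$ into $\zeta\Phi^{-1}$. It therefore turns the right
adjoint $T'$ into $\Phi\chi$. Passing to underlying objects, we get
\[
\zeta\Phi\chi(X)\cong T\big((\cdot)\otimes X\big)
=\bigoplus_{M\in\O_\M}M\otimes X\otimes M^* .
\]
This proves the first formula. The second is the case $\M=\C$, in which $\Phi$ is
the identity.
\end{proof}

\subsection{A criterion for stability}

\begin{prop}\label{p:crit}
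A representation $E\in\Irrep(R_0)$ is $\Phi$-stable if and only if
$e_ER_1e_E\neq0$.
\end{prop}

\begin{proof}
Write $e=e_E$. Take $x=e$ in Lemma~\ref{l:ind}, multiply by $e$ and apply $\tau$.
By \eqref{e:rho} and the identity $\tau(eyey^*)=\|eye\|^2$, we obtain
\[
\rho_E(\Phi\chi(e))\,\tau(e)=\sum_{M\in\O_\M}\big\|e[M]e\big\|^2,
\qquad
\rho_E(\chi(e))\,\tau(e)=\sum_{C\in\O_\C}\big\|e[C]e\big\|^2 .
\]
The second sum is positive because $eR_0e\neq0$. If $E$ is $\Phi$-stable, the two
sums are equal, so some $e[M]e$ is nonzero.

Conversely, let $0\neq y\in eR_1e$ and $c\in K(\ZC)$. By \eqref{e:Phi} we have
$\zeta(\Phi c)\,y=y\,\zeta(c)$. By \eqref{e:rho} this reads
$\rho_E(\Phi c)\,y=\rho_E(c)\,y$, so $E$ is $\Phi$-stable.
\end{proof}

\subsection{Construction of the extensions}\label{s:constr}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Put $e=e_E$ and $B=eR_0\cong\End(E)$. By Proposition~\ref{p:crit}, $eR_1e$ is a
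nonzero $B$-bimodule. Every bimodule over the matrix algebra $B$ is a direct sum
of copies of $B$. Hence some nonzero $u\in eR_1e$ commutes with $B$, and so with
all of $R_0$.

The elements $uu^*$, $u^*u$ and $u^N$ lie in the center $\CC e$ of $B$, and
$\tau(uu^*)=\tau(u^*u)=\|u\|^2>0$. Rescaling $u$, first by a positive number and
then by a number of absolute value $1$, we arrange that
\begin{equation}\label{e:u}
uu^*=u^*u=u^N=e .
\end{equation}
Write $u^0=e$. For $y\in R_a$ with $0\le a<N$, both $ye=(yu^{N-a})u^a$ and
$ey=u^a(u^{N-a}y)$ lie in $Bu^a=u^aB$. Thus $ye=eye=ey$, so $e$ is central in $R$,
and
\begin{equation}\label{e:block}
eR_a=Bu^a,\qquad
eR=\bigoplus_{a=0}^{N-1}Bu^a\;\cong\;\End(E)\otimes\CC[t]/(t^N-1),
\end{equation}
with $u$ corresponding to $t$. Since $e$ acts on $E$ as the identity, any
extension of $E$ factors through $eR$. By \eqref{e:block} and Schur's lemma, to
give one is to let $u$ act by an arbitrary $N$-th root of unity. This proves (i).
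Part (ii) is Schur's lemma again, because the image of $K(\ZD)$ commutes with
$R_0$.
\end{proof}

\section{Proof of the multiplicity formula}\label{s:formula}

For $E\in\Irrep(R_0)^\Phi$, let $u_E$ be the element $u$ of \S\ref{s:constr},
multiplied by an $N$-th root of unity so that it acts as the identity on the
chosen extension $\tE$. By \eqref{e:u}, $u_E^*$ also acts as the identity. For
$y\in R_1$ we have $yu_E^*\in R_0e_E$, so \eqref{e:codeg} gives
\begin{equation}\label{e:tch}
\tch_E(y)=\ch_E(yu_E^*)=f_E\,\tau(yu_E^*)=f_E\,\langle y,u_E\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $z\in R_1$ commute with $R_0$. Then $z=\sum_Ee_Ez$ and $e_Ez\in e_ER_1e_E$.
If $E$ is not $\Phi$-stable, then $e_Ez=0$ by Proposition~\ref{p:crit}. If it is,
then $e_Ez=bu_E$ for some $b\in e_ER_0\cong\End(E)$ by \eqref{e:block}. The
element $b$ acts on $\tE$ as $z$ does, namely by a scalar $\lambda_E$, so
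$b=\lambda_Ee_E$. Hence
\begin{equation}\label{e:z}
z=\sum_{E\in\Irrep(R_0)^\Phi}\lambda_E\,u_E .
\end{equation}
Take $z=[\zeta_\M(A)]$, for which $\lambda_E=\trho_E([A])$. By \eqref{e:z} and
\eqref{e:tch},
\[
m_{A,M}=\langle[M],z\rangle
=\sum_{E\in\Irrep(R_0)^\Phi}\overline{\trho_E([A])}\,\langle[M],u_E\rangle
=\sum_{E\in\Irrep(R_0)^\Phi}\frac{\overline{\trho_E([A])}\cdot\tch_E([M])}{f_E}.
\]
Since $m_{A,M}$ and the $f_E$ are real, complex conjugation gives the second
expression.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:orth}]
We have $\langle cx-xc,z\rangle=\langle x,c^*z-zc^*\rangle$. So the functionals in
question are the $\langle\cdot,z\rangle$ with $z\in R_1$ commuting with $R_0$. By
\eqref{e:z} the $u_E$ span the space of such $z$, and they are orthogonal because
the $e_E$ are. Now use \eqref{e:tch}, together with
$\|f_Eu_E\|^2=f_E^2\,\tau(e_E)=f_E\dim E$.
\end{proof}

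\begin{rk}
The remaining part (ii) of \cite[Thm.~2.11]{De} extends an arbitrary $\Phi$-stable
character $\rho$ of $K(\ZC)$ to $K(\ZD)$. It was not needed above, but it is a
special case of Theorem~\ref{t:ext}(i), applied to $(\ZC,\ZM,\ZD)$ in place of
$(\C,\M,\D)$. Indeed, the center of $\ZC$ is $\ZC\boxtimes\ZC^{\mathrm{rev}}$, and
the autoequivalence attached to $\ZM$ is the identity on one factor and
$\Phi^{\pm1}$ on the other \cite[\S5]{ENO2}. It therefore fixes the central
character $\rho\otimes\rho$ of $\rho$.
\end{rk}

\end{document}
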